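\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\zh}{\hat{0}}
\newcommand{\oh}{\hat{1}}
\newcommand{\cC}{{\cal C}}
\newcommand{\bbK}{{\mathbb K}}
\newcommand{\bbF}{{\mathbb F}}

\begin{document}
\title{M\"obius Functions and Saturated Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is an open problem whether the M\"obius function of a lattice with $n$
elements is bounded by a fixed power of $n$. We prove two cases of the
homological form of this statement. First, in an arbitrary finite lattice, a
space of cycles made of maximal chains has dimension at most $7s^8$, where $s$
counts only the elements occurring in these cycles. This bounds the Betti
numbers of a lattice-linear monomial ideal by a polynomial in the number of
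their multidegrees. It also proves a conjecture of Knop, Lovett, McGuire and
Yuan for monotone Boolean functions whose minterms generate a Cohen--Macaulay
lattice. Second, in a relatively complemented lattice the Betti number in
dimension $k-2$ is at most $n^9(2\log_2n)^k$. The problem for general lattices
is not settled here.
\end{abstract}

\section{Introduction and Background}

Let $L$ be a lattice with $n$ elements, $2\le n<\infty$, having minimum $\zh$
and maximum $\oh$. We write $x\lessdot y$ if $y$ covers $x$, and refer to
Stanley~\cite{sta} for other terminology. The {\it M\"obius function\/} of $L$
is determined by
$$\sum_{u\le x\le v}\mu(u,x)=\delta_{u,v}.$$
If $L$ is the intersection lattice of a family of sets, then the values
$\mu(\zh,x)$ are the coefficients left in the inclusion-exclusion formula after
equal terms have been collected.

How large can $|\mu(\zh,\oh)|$ be in terms of $n$? This question appears among
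the exercises to Chapter~3 of~\cite{sta}. For arbitrary bounded posets the
maximum is exponential in $n$. It was found by Ziegler~\cite{zie}, who also
took up the case of lattices. The lattice of subspaces of $\bbF_q^d$ has
$|\mu(\zh,\oh)|=q^{d(d-1)/2}$ and, for fixed $d$, on the order of
$q^{\lfloor d^2/4\rfloor}$ elements. So the value $n^{2-\epsilon}$ is attained
for each $\epsilon>0$.

Two related questions have been raised since. Goaoc, Matou\v sek, Pat\'ak,
Safernov\'a and Tancer~\cite{gmpst} constructed inclusion-exclusion formulas
with coefficients $\pm1$ whose size is quasi-polynomial in the number of sets
and of Venn regions. They asked whether polynomial size is possible. Knop,
Lovett, McGuire and Yuan~\cite[Conjecture 6.5]{klmy} conjectured that the
absolute values of the coefficients of a Boolean function, written as a real
multilinear polynomial, have a sum which is polynomial in the number of nonzero
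ones. A positive answer to either question would give a polynomial bound for
the M\"obius function of every lattice.

We will work with homology over a fixed field $\bbK$. For $u<v$ let
$\Delta(u,v)$ be the simplicial complex of chains in the open interval $(u,v)$,
and put
$$b_k(u,v)=\dim\tilde H_{k-2}(\Delta(u,v);\bbK),\qquad b_k(u,u)=\delta_{k,0}.$$
Then
\begin{equation}\label{hall}
\mu(u,v)=\sum_{k\ge0}(-1)^kb_k(u,v).
\end{equation}
Counting chains gives $b_k(\zh,\oh)\le n^{k-1}$. Meshulam~\cite{mes} showed
that $b_k(\zh,\oh)\ne0$ forces $n\ge2^k$, and so
$|\mu(\zh,\oh)|\le n^{O(\log n)}$. What one would like is an exponent which
does not grow with $k$.

We obtain such an exponent in two situations. In Section~\ref{cyc} the lattice
is arbitrary and need not be graded, but the cycles must consist of maximal
chains. The bound depends only on the number of elements these cycles use,
which is what the applications in Section~\ref{exa} require. In
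Section~\ref{rel} the cycles are arbitrary and the lattice is relatively
complemented. Both results come from one entropy inequality, which says that a
saturated chain can be recorded, at small cost, in two elements of the lattice.
We have not been able to remove both restrictions at once, so we fall short of
the general problem.

\section{Cycles of Saturated Chains}\label{cyc}

A {\it $k$-path to $v$\/} is a chain
$$\zh=x_0\lessdot x_1\lessdot\cdots\lessdot x_k=v.$$
Given such a path and an index $i$ with $0<i<k$, the $k$-paths which agree with
it in every position other than $i$ form a {\it panel}. Let $Z_k(v)$ be the
space of $\bbK$-valued functions on the $k$-paths to $v$ whose sum over each
panel is zero.

For $k\ge1$, the $k$-paths to $v$ with their endpoints removed are the
$(k-2)$-dimensional facets of $\Delta(\zh,v)$, and the panel conditions say
that the simplicial boundary vanishes. So $Z_k(v)$ is the space of cycles
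supported on these facets. No boundary involves a facet, and hence $Z_k(v)$
embeds in $\tilde H_{k-2}(\Delta(\zh,v))$.

The {\it support\/} of a subspace $W\subseteq Z_k(v)$ is the set of paths on
which some member of $W$ is nonzero. We can now state the first of our two
theorems.

\begin{thm}\label{main}
Let $L$ be any finite lattice, let $v>\zh$, and let $S$ be a set of $s$
elements of $L$. For each $k\ge1$ let $W_k$ be a subspace of $Z_k(v)$ such that
all paths in its support lie in $S$. Then
$$\dim W_k\le5s^8\qquad\mbox{and}\qquad\sum_{k\ge1}\dim W_k\le7s^8.$$
\end{thm}

The proof has two halves. We first show that the support of $W_k$ has at most
$k!\,s^4$ paths. The factor $k!$ cannot be dropped, as the Boolean algebra
shows, and it may be larger than any fixed power of $s$. We then remove it by
showing that a space whose support has $F$ paths has dimension at most the
number of $k$-element sets of positive integers with product at most $F$.

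Two small cases illustrate the second step. In the Boolean algebra of rank $k$
we have $F=k!$. The only set with so small a product is $\{1,\ldots,k\}$, and
indeed $\dim Z_k(\oh)=1$. In the lattice of the Fano plane we have $k=3$ and
$F=21$. It will turn out that only integers up to the number of coatoms are
needed. There are ten $3$-element subsets of $\{1,\ldots,7\}$ with product at
most $21$, and the true dimension is $8$.

We begin with the entropy inequality. Let $H$ denote Shannon entropy with
natural logarithms. For a random pair $(X,Y)$ of elements of $L$ define its
{\it weight\/} by
$$\log w(X,Y)=H(X,Y)+H(X)+H(Y).$$
If $X$ and $Y$ take their values in a set $V$, then
\begin{equation}\label{four}
w(X,Y)\le|V|^4.
\end{equation}

\begin{lem}\label{lift}
Let $V\subseteq[\zh,v]$, let $m\ge1$, and let $A$ be a nonempty set of elements
covered by $v$. For each $h\in A$ let $(X_h,Y_h)$ be a random pair of elements
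of $V$ with $X_h\vee Y_h=h$. Suppose that every value $z$ of an $X_h$ or a
$Y_h$ is given a list of at most $m$ elements of $V$ covering $z$, and that no
member of $A$ lies above all the entries of this list. Then there is a random
pair $(X,Y)$ of elements of $V$ with $X\vee Y=v$ and
$$w(X,Y)\ge\frac1m\sum_{h\in A}w(X_h,Y_h).$$
\end{lem}

\begin{proof}
Write $w_h=w(X_h,Y_h)$. Choose $h\in A$ with probability proportional to $w_h$
and then let $(X',Y')$ be distributed as $(X_h,Y_h)$. Put $a=H(X'\mid h)$ and
$b=H(Y'\mid h)$. By the choice of the probabilities,
\begin{equation}\label{gibbs}
H(h)+H(X',Y'\mid h)+a+b=\log\sum_{h\in A}w_h.
\end{equation}
The hypotheses are symmetric in the two coordinates, so we may assume that
\begin{equation}\label{wlog}
H(X')-a\le H(Y')-b.
\end{equation}

Let $X$ be the first entry in the list of $X'$ which is not below $h$, and let
$Y=Y'$. Then $h<X\vee Y\le v$, and so $X\vee Y=v$. Since $X$ covers $X'$ we
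also have $X\wedge h=X'$. Thus $X$ and $X'$ determine each other once $h$ is
known, which gives
$$H(X)\ge H(X\mid h)=a.$$
The list of $X'$ does not depend on $h$, so $H(X\mid X')\le\log m$. Hence
$$H(X'\mid X)=H(X')+H(X\mid X')-H(X)\le H(X')-a+\log m.$$
Finally $h=X'\vee Y'$ is a function of $(X',Y')$. Therefore
\begin{eqnarray*}
H(X,Y)&\ge&H(X',Y')-H(X'\mid X)\\
&\ge&H(h)+H(X',Y'\mid h)-(H(X')-a)-\log m.
\end{eqnarray*}
Add $H(X)\ge a$ and $H(Y)=H(Y')$ to this inequality. By~(\ref{wlog}) and
(\ref{gibbs}) the result is $\log w(X,Y)\ge\log\sum_hw_h-\log m$.
\end{proof}

Call a nonempty set $\cC$ of $k$-paths to $v$ {\it thick\/} if no panel meets
it in exactly one path. The support of a nonzero subspace of $Z_k(v)$ is thick.
Let $V(\cC)$ be the set of all elements on the paths of $\cC$.

\begin{lem}\label{thick}
If $\cC$ is a thick set of $k$-paths to $v$, then
$$|V(\cC)|\ge2^k\qquad\mbox{and}\qquad|\cC|\le k!\,|V(\cC)|^4.$$
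\end{lem}

\begin{proof}
Put $V=V(\cC)$. We first give each $z\in V\setminus\{v\}$ a list of at most $k$
elements of $V$ which cover $z$ and have join $v$.

Fix a path $(x_0,\ldots,x_k)$ in $\cC$ with $z=x_j$, and let $j<i\le k$. For
$r=i,i-1,\ldots,j+1$ we will find a path in $\cC$ which begins with
$x_0,\ldots,x_{r-1},t_r$, where
$$t_r\le x_i\qquad\mbox{and}\qquad t_r\not\le x_{i-1}.$$
For $r=i$ the original path will do. Suppose we have such a path for some
$r>j+1$. By thickness we can replace $x_{r-1}$ in it by a different element
$t_{r-1}$ and remain in $\cC$. Both elements are covered by $t_r$, so
$x_{r-1}\vee t_{r-1}=t_r$. Since $x_{r-1}\le x_{i-1}$ and
$t_r\not\le x_{i-1}$, we must have $t_{r-1}\not\le x_{i-1}$, as required.

The last element found, $y_i=t_{j+1}$, lies in $V$, covers $z$, and satisfies
$x_{i-1}\vee y_i=x_i$. It follows that $y_{j+1}\vee\cdots\vee y_k=v$, and these
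elements form the list of $z$.

We now show by induction on $k$ that $|V|\ge2^k$ and that some random pair of
elements of $V$ has join $v$ and weight at least $|\cC|/k!$. In view
of~(\ref{four}) this will prove the lemma. For $k=0$ take $X=Y=\zh$.

Let $k\ge1$ and let $A$ be the set of elements occurring in position $k-1$. For
$h\in A$, take the paths of $\cC$ having $h$ in this position and delete $v$
from each. This gives a thick set $\cC_h$ of $(k-1)$-paths to $h$ with
$V(\cC_h)\subseteq V$. Each $z\in V(\cC_h)$ has an entry $y\not\le h$ in its
list, and $y\wedge h=z$. So these entries are distinct elements of
$V\setminus V(\cC_h)$, whence $|V|\ge2|V(\cC_h)|\ge2^k$.

By induction each $\cC_h$ supplies a pair with join $h$ and weight at least
$|\cC_h|/(k-1)!$. Lemma~\ref{lift} with $m=k$ combines them into a pair of
weight at least $\sum_h|\cC_h|/k!=|\cC|/k!$.
\end{proof}

For the second half of the argument, let $D_k(t,F)$ be the number of
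$k$-element subsets of $\{1,\ldots,t\}$ whose product is at most $F$. This is
weakly increasing in both $t$ and $F$. Sorting the subsets by their largest
element gives
\begin{equation}\label{rec}
D_k(t,F)=\sum_{i=1}^tD_{k-1}(i-1,F/i).
\end{equation}

\begin{lem}\label{prod}
Let $k\ge1$ and let $W$ be a subspace of $Z_k(v)$. Suppose that its support has
at most $F$ paths, and that at most $t$ different elements occur in position
$k-1$ of these paths. Then $\dim W\le D_k(t,F)$.
\end{lem}

\begin{proof}
We may assume that $W\ne0$ and that $t$ and $F$ are the exact numbers. If $k=1$
then $\dim W=t=F=1$, and $D_1(1,1)=1$.

Let $k\ge2$. Number the elements in position $k-1$ as $h_1,\ldots,h_t$ in such
a way that $F_1\ge\cdots\ge F_t$, where $F_i$ counts the paths of the support
ending in $h_i\lessdot v$. Then $F_i\le F/i$.

For $f\in W$, let $f|h_i\in Z_{k-1}(h_i)$ be the function obtained by
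evaluating $f$ on paths ending in $h_i\lessdot v$. Define
$$U_i=\{f|h_i\ :\ f\in W\mbox{ and }f|h_j=0\mbox{ for all }j>i\}.$$
These spaces are the successive quotients of a filtration of $W$, so
$\dim W=\sum_i\dim U_i$. The support of $U_i$ has at most $F/i$ paths.

Now suppose $g$ occurs in position $k-2$ of a path in the support of $U_i$.
Then some $f\in W$, with $f|h_j=0$ for all $j>i$, is nonzero on a path ending
in $g\lessdot h_i\lessdot v$. By the panel condition in position $k-1$, it is
also nonzero on a path ending in $g\lessdot h_j\lessdot v$ with $j\ne i$.
Necessarily $j<i$ and $g=h_i\wedge h_j$. So there are at most $i-1$
possibilities for $g$. By induction $\dim U_i\le D_{k-1}(i-1,F/i)$, and the
lemma follows from~(\ref{rec}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $k$ with $W_k\ne0$. By Lemma~\ref{thick} we have $2^k\le s$, and the
support of $W_k$ has at most $F=k!\,s^4$ paths.

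Let $\sigma>1$ and $\kappa=\pi/\sin(\pi/\sigma)$. For every $x>0$,
Lemma~\ref{prod} gives
\begin{eqnarray*}
\dim W_k&\le&\sum_{1\le i_1<\cdots<i_k}
   \left(\frac{F}{i_1\cdots i_k}\right)^{\sigma}
\ \le\ F^\sigma x^{-k}\prod_{i\ge1}(1+xi^{-\sigma})\\
&\le&F^\sigma x^{-k}\exp\int_0^\infty\log(1+xt^{-\sigma})\,dt
\ =\ F^\sigma x^{-k}\exp(\kappa x^{1/\sigma}).
\end{eqnarray*}
Take $x=(\sigma k/\kappa)^\sigma$ and use $k!\le e\sqrt k\,(k/e)^k$. The
factors $k^{\sigma k}$ cancel, leaving
\begin{equation}\label{sigma}
\dim W_k\le(e\sqrt k)^\sigma\,(\kappa/\sigma)^{\sigma k}\,s^{4\sigma}.
\end{equation}

Now let $\sigma=4/3$, so that $\kappa=\pi\sqrt2$. Since $e^{4/3}<4$ and
$(3\pi\sqrt2/4)^{4/3}<5$, we obtain
$$\dim W_k\le4k^{2/3}\,5^k\,s^{16/3}.$$
Also $5/2^{8/3}<0.79$ and $k^{2/3}(0.79)^k<5/4$ for all $k$. So when $2^k\le s$
we have
$$k^{2/3}\,5^k\le\tfrac54\,2^{8k/3}\le\tfrac54\,s^{8/3},$$
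and hence $\dim W_k\le5s^8$.

If $K$ is the largest index with $W_K\ne0$, then
$\sum_{k\le K}k^{2/3}5^k\le\frac54K^{2/3}5^K$. Thus
$\sum_k\dim W_k\le\frac{25}4s^8\le7s^8$.
\end{proof}

By taking $\sigma$ close to $1$ in~(\ref{sigma}), one sees that the exponent
$8$ may be replaced by $4+o(1)$ when $k=o(\log s)$.

Let us indicate the closest earlier arguments. The first inequality of
Lemma~\ref{thick} is the analogue for thick sets of Meshulam's
bound~\cite{mes}. An inequality of the same shape as the second was proved for
the flags of a convex polytope in~\cite{flags}, also by recovering several
faces of a flag from two faces. Our version applies to a family of chains in a
lattice which may be neither graded nor complemented. The filtration in
Lemma~\ref{prod} is modeled on the broken circuit method of Whitney and
Rota~\cite{rot}. The additional point is to order the coatoms by the number of
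paths through them, and to reorder them at every step.

\section{Examples}\label{exa}

We first apply Theorem~\ref{main} to free resolutions. Let $I$ be a proper
nonzero monomial ideal in a polynomial ring $R$ over $\bbK$. Its {\it
lcm-lattice\/} $L_I$ consists of the least common multiples of sets of minimal
generators, ordered by divisibility. Gasharov, Peeva and Welker~\cite{gpw}
showed that the multigraded Betti number $\beta_{k,v}(R/I)$ equals $b_k(\zh,v)$
for $v\in L_I$ and is zero for all other monomials $v$.

Let $E_k(v)$ be the $\bbK$-span of the basis elements of multidegree $v$ in the
$k$th term of a minimal free resolution of $R/I$. After the monomial factors
are suppressed, the differential is a collection of linear maps
$$\partial_{v,u}:E_k(v)\longrightarrow E_{k-1}(u),\qquad u<v.$$
Following Clark~\cite{cla}, call $I$ {\it lattice-linear\/} if the bases can be
chosen so that $\partial_{v,u}=0$ unless $u\lessdot v$ in $L_I$. The lattice
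$L_I$ is not assumed to be graded.

\begin{cor}
Let $I$ be lattice-linear, and let $s$ be the number of multidegrees in which
$R/I$ has a nonzero Betti number. Then
$$\sum_k\beta_{k,v}(R/I)\le7s^8\quad\mbox{for every $v$},
\qquad\mbox{and}\qquad\sum_{k,v}\beta_{k,v}(R/I)\le7s^9.$$
\end{cor}

\begin{proof}
The case $v=\zh$ is trivial. For $v>\zh$ and $e\in E_k(v)$, define a function
on the $k$-paths to $v$ by
$$f_e(x_0,\ldots,x_k)=\partial_{x_1,x_0}\cdots\partial_{x_k,x_{k-1}}e
\ \in E_0(\zh)=\bbK.$$
Since only covers contribute to the differential, the equation $\partial^2=0$
says that $f_e\in Z_k(v)$.

By minimality, a nonzero element of $E_j(x)$ with $j\ge1$ has nonzero image
under some $\partial_{x,u}$. Applying this $k$ times shows that $e\mapsto f_e$
is injective. Every element on a path where $f_e\ne0$ is one of the $s$
multidegrees. So Theorem~\ref{main} gives the first inequality, and the second
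follows on summing over $v$.
\end{proof}

Next, call $L$ {\it Cohen--Macaulay\/} over $\bbK$ if it is graded and
$b_k(u,v)=0$ whenever $k$ differs from the length of $[u,v]$. For such lattices
the M\"obius function is bounded in terms of the number of its nonzero values,
however large $L$ may be.

\begin{cor}\label{cm}
Let $L$ be Cohen--Macaulay over some field, and let $s$ be the number of
$x\in L$ with $\mu(\zh,x)\ne0$. Then
$$|\mu(\zh,v)|\le5s^8\quad\mbox{for every $v$},
\qquad\mbox{and}\qquad\sum_{v\in L}|\mu(\zh,v)|\le5s^9.$$
\end{cor}

\begin{proof}
If $x$ has rank $j$, then $Z_j(x)$ is the top homology of $\Delta(\zh,x)$, so
$|\mu(\zh,x)|=\dim Z_j(x)$ by~(\ref{hall}). Let $v$ have rank $k$, and let
$f\in Z_k(v)$ be nonzero on the path $(x_0,\ldots,x_k)$. Holding
$x_j,\ldots,x_k$ fixed turns $f$ into a nonzero element of $Z_j(x_j)$, and so
$\mu(\zh,x_j)\ne0$. Thus Theorem~\ref{main} applies with
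$S=\{x:\mu(\zh,x)\ne0\}$.
\end{proof}

Now let $f:\{0,1\}^N\to\{0,1\}$ be a nonconstant monotone function. Its {\it
minterms\/} are the minimal sets of variables which force $f=1$ when they are
all set to $1$. Let $L_f$ be the lattice of unions of minterms, including the
empty union. Write ${\rm spar}(f)$ for the number of nonzero coefficients of
$f$ as a real multilinear polynomial, and $\|f\|_1$ for the sum of their
absolute values. The next result is the conjecture of~\cite{klmy} for the
functions whose lattice is Cohen--Macaulay.

\begin{cor}
If $L_f$ is Cohen--Macaulay over some field, then
$$\|f\|_1\le5\,({\rm spar}(f)+1)^9.$$
\end{cor}

\begin{proof}
Given $z\in\{0,1\}^N$, let $v$ be the union of the minterms contained in
$\{i:z_i=1\}$. Then
$$\sum_{x\in L_f}\mu(\zh,x)\prod_{i\in x}z_i
=\sum_{x\le v}\mu(\zh,x)=\delta_{\zh,v}=1-f(z).$$
So the coefficients of $f$ are the numbers $-\mu(\zh,x)$ for $x\ne\zh$, and we
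can use Corollary~\ref{cm} with $s={\rm spar}(f)+1$.
\end{proof}

\section{Relatively Complemented Lattices}\label{rel}

A lattice is {\it relatively complemented\/} if for all $u\le x\le v$ there is
a $y$ with $x\wedge y=u$ and $x\vee y=v$. By Crapo's complementation
theorem~\cite{cra}, this holds whenever $\mu(u,v)\ne0$ for all $u\le v$. Such a
lattice need not be graded. Its homology can lie far below the top dimension,
where the cycles are not made of maximal chains and Theorem~\ref{main} says
nothing. Nevertheless the exponent of $n$ can again be bounded independently of
the dimension.

\begin{thm}\label{relc}
If $L$ is a relatively complemented lattice with $n$ elements, then for every
$k$
$$b_k(\zh,\oh)\le n^9\,(2\log_2n)^k.$$
In particular, if $b_k(\zh,\oh)=0$ for all $k>\log n/\log\log n$, then
$|\mu(\zh,\oh)|\le n^{10+o(1)}$.
\end{thm}

We will need the homological form of Weisner's theorem. It is standard and is
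closely related to the homotopy complementation formula of Bj\"orner and
Walker~\cite{bw}. We include the short proof.

\begin{lem}\label{weis}
Let $L$ be any finite lattice, let $u\lessdot p\le v$, and let $k\ge1$. Then
$$b_k(u,v)\le\sum_{v'}b_{k-1}(u,v'),$$
where the sum is over all $v'$ with $u\le v'<v$ and $v'\vee p=v$.
\end{lem}

\begin{proof}
If $p=v$ then both sides are $\delta_{k,1}$. Otherwise consider the order ideal
of all $x\in(u,v)$ with $x\vee p<v$. Its order complex is contractible because
of the inequalities $x\le x\vee p\ge p$. Add the remaining elements $v'$ of
$(u,v)$ one at a time, in the order of a linear extension. Each addition
attaches a cone over $\Delta(u,v')$, and so raises the dimension of
$\tilde H_{k-2}$ by at most $b_{k-1}(u,v')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{relc}]
Put $\lambda=\log_2n$. Suppose that $z\le h<v$. A complement of $h$ in $[z,v]$
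is strictly above $z$, and any cover $y$ of $z$ below this complement satisfies
\begin{equation}\label{cover}
z\lessdot y\le v\qquad\mbox{and}\qquad y\wedge h=z.
\end{equation}
Hence $|[\zh,v]|\ge2|[\zh,h]|$, and so no chain of $L$ has length greater than
$\lambda$.

Given $z<v$, use~(\ref{cover}) repeatedly to choose covers of $z$ in $[z,v]$,
each not below the join of the previous ones. This produces a list of at most
$\lambda$ covers of $z$ whose join is $v$.

Now define a function $\phi$ on $L$ by $\phi(\zh)=1$ and
$$\phi(v)=\max\left\{\max_{h\lessdot v}\phi(h),\
\frac1\lambda\sum_{h\lessdot v}\phi(h)\right\}.$$
We claim that for each $v$ there is a random pair with join $v$ and weight at
least $\phi(v)$. This follows by induction from Lemma~\ref{lift} with
$V=[\zh,v]$. If $\phi(v)=\phi(h)$ for some $h\lessdot v$, take $A=\{h\}$ and
$m=1$, with the lists given by~(\ref{cover}). Otherwise let $A$ consist of all
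elements covered by $v$, and take $m=\lambda$ with the lists just constructed.

So by~(\ref{four}), $\phi$ is an order-preserving function with
\begin{equation}\label{phi}
1\le\phi(v)\le n^4\qquad\mbox{and}\qquad
\sum_{h\lessdot v}\phi(h)\le\lambda\phi(v).
\end{equation}
The dual of $L$ is also relatively complemented. Hence there is an
order-reversing function $\psi$ with
\begin{equation}\label{psi}
1\le\psi(u)\le n^4\qquad\mbox{and}\qquad
\sum_{p\gtrdot u}\psi(p)\le\lambda\psi(u).
\end{equation}

These two functions tell us from which end to shorten an interval. For each
pair $u<v$, fix an atom $p$ of $[u,v]$ maximizing $\psi$ and a coatom $h$ of
$[u,v]$ maximizing $\phi$. Let
$$\alpha=\psi(p)/\psi(u),\qquad\gamma=\phi(h)/\phi(v).$$
If $\alpha\ge\gamma$, the {\it successors\/} of $(u,v)$ are the pairs $(u,v')$
with $u\le v'<v$ and $v'\vee p=v$. If $\alpha<\gamma$, they are the pairs
$(u',v)$ with $u<u'\le v$ and $u'\wedge h=u$. By Lemma~\ref{weis} and its dual,
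$b_k(\zh,\oh)$ is at most the number of sequences
\begin{equation}\label{seq}
(\zh,\oh)=(u_0,v_0),\ (u_1,v_1),\ \ldots,\ (u_k,v_k)
\end{equation}
in which each pair is a successor of the one before and $u_k=v_k$.

Put $\omega_i=\psi(u_i)\phi(v_i)$, and let $\alpha_i,\gamma_i$ be the two
ratios belonging to $(u_i,v_i)$. If $\alpha_i\ge\gamma_i$, then $u_{i+1}=u_i$
and $v_{i+1}$ lies below a coatom of $[u_i,v_i]$, so
$\omega_{i+1}/\omega_i\le\gamma_i\le\alpha_i$. The other case is dual. Thus in
both cases
\begin{equation}\label{pay}
\max\{\alpha_i,\gamma_i\}\ge\omega_{i+1}/\omega_i.
\end{equation}

To count the sequences~(\ref{seq}), we generate them backwards at random. Start
with $(x,x)$, where $x$ is uniform in $L$, and repeat the following step $k$
times. Let $(u,v)$ be the current pair and toss a fair coin. On heads, choose a
cover $p$ of $u$ with probability $\psi(p)/(\lambda\psi(u))$ and replace $v$ by
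$v\vee p$. On tails, choose an element $h\lessdot v$ with probability
$\phi(h)/(\lambda\phi(v))$ and replace $u$ by $u\wedge h$. By~(\ref{phi}) and
(\ref{psi}) the probabilities in each case sum to at most $1$. With the
remaining probability we abandon the experiment.

In a sequence~(\ref{seq}), one such step leads from $(u_{i+1},v_{i+1})$ to
$(u_i,v_i)$ with probability at least $\max\{\alpha_i,\gamma_i\}/(2\lambda)$.
So by~(\ref{pay}) the whole sequence is generated with probability at least
$$\frac1n\cdot\frac1{(2\lambda)^k}\cdot\frac{\omega_k}{\omega_0}
\ \ge\ \frac1{n^9(2\lambda)^k}.$$
Different sequences are disjoint events, so there are at most
$n^9(2\lambda)^k$ of them. The statement about $\mu$ now follows
from~(\ref{hall}).
\end{proof}

Subspace lattices satisfy the hypotheses of both theorems. They show that
neither the exponent $8$ in Theorem~\ref{main} nor the exponent $9$ in
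Theorem~\ref{relc} can be replaced by a number less than $2$. We do not expect
our exponents to be best possible.

In both proofs Lemma~\ref{lift} could be applied because each relevant element
$z<v$ had a short list of covers with join $v$. In a general lattice all the
covers of $z$ may lie below a single coatom, and this is where the method
stops. Two natural next steps would be to remove the factor $(2\log_2n)^k$ from
Theorem~\ref{relc} and to treat nonpure shellable lattices. The homology of the
latter is detected by maximal chains, but it need not be represented by cycles
made of them.

\end{document}
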